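\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\bP{{\boldsymbol P}}
\def\bQ{{\boldsymbol Q}}
\def\bA{{\boldsymbol A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\sT{{\sf T}}
\def\past{{\sf x}}
\def\fut{{\sf y}}
\def\eps{\varepsilon}
\def\sq{\mathbin{\square}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Tr}{Tr}

\title{How Many Edges Force a Cylindrical Grid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $n$ vertices and a large multiple of $n^{3/2}$ edges contains
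not only a four-cycle, but also a square grid of any prescribed size. Known
proofs use the fact that a grid can be assembled by adding vertices of degree
at most two. This property is lost when two opposite sides of the grid are
glued together.

We show that the threshold nevertheless stays the same. First, we prove that
the cylindrical grid $P_k\sq C_L$ has Tur\'an number $\Theta(n^{3/2})$ for
every $k\ge 2$ and every even $L\ge 70k$. This extends both the grid theorem of
Brada\v{c}, Janzer, Sudakov and Tomon and, for long cycles, the prism theorem
of Gao, Janzer, Liu and Xu. Second, we prove the same for all sufficiently long
bipartite M\"obius grids of any width. Finally, we treat grids rolled up in a
slanted direction, and remove the polylogarithmic factor from the bound of Gao,
Janzer, Liu and Xu for their quadrangulation of the cylinder. All our
embeddings are obtained by locally resampling a random walk on the host graph.
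\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $n$-vertex
graph that has no subgraph isomorphic to $H$. For the four-cycle it is of order
$n^{3/2}$ \cite{KST54,ERS66,Bro66}, so every graph containing a four-cycle has
Tur\'an number at least of this order. It is a basic problem to decide how many
four-cycles can be glued together, and in which ways, before the order of
magnitude increases. Erd\H{o}s \cite{Erd81} conjectured that a bipartite graph
$H$ satisfies $\ex(n,H)=O(n^{3/2})$ exactly when it is $2$-degenerate, that is,
when it can be built by repeatedly adding a vertex with at most two neighbors.
Janzer \cite{Jan23a} showed that this condition is not necessary, and no
characterization is known. Two families of examples illustrate the present
state of the problem.

\vspace{0.2cm}

The first consists of \emph{wide, $2$-degenerate grids}. Write $P_k$ for the
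path with $k$ vertices, $C_L$ for the cycle with $L$ vertices, and $\sq$ for
the Cartesian product. Brada\v{c}, Janzer, Sudakov and Tomon \cite{BJST23}
proved that $\ex(n,P_k\sq P_k)=\Theta(n^{3/2})$. Gao, Janzer, Liu and Xu
\cite{GJLX23} gave a shorter proof, and also studied the grid rolled into a
cylinder along its diagonal. This graph is still $2$-degenerate. They bounded
its Tur\'an number by $n^{3/2}$ times a power of $\log n$, which leaves open
whether the logarithms are needed.

\vspace{0.2cm}

The second consists of \emph{closed ladders}, which are $3$-regular. It was
proved in \cite{GJLX23} that the prism $P_2\sq C_L$ has Tur\'an number
$\Theta(n^{3/2})$ for even $L\ge 8$. Answering a question of Erd\H{o}s,
Brada\v{c}, Methuku and Sudakov \cite{BMS24} showed that a large multiple of
$n^{3/2}$ edges forces a ladder closed up with a twist, of a length that may
depend on $n$. These arguments work in an auxiliary graph whose vertices are
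the possible rungs of the ladder.

\vspace{0.2cm}

The two families are handled by different kinds of freedom. To extend a grid by
one vertex, a large constant number of choices is enough, and this is all that
$O(n^{3/2})$ edges guarantee. To close up a ladder in a bounded number of
steps, the standard counting argument needs a power of $n$ choices for each new
vertex. A wide closed grid appears to need both at once. This raises the
following question: \emph{Can a grid of arbitrary width be closed up without
increasing the order of its Tur\'an number?}

We give a positive answer for every bipartite gluing into a cylinder or a
M\"obius strip, provided the grid is long compared with its width.
\begin{description}
\item[Cylindrical grids.] We prove $\ex(n,P_k\sq C_L)=\Theta(n^{3/2})$ for all
$k\ge2$ and all even $L\ge 70k$. To our knowledge, even the bound
$n^{3/2+o(1)}$ was not known for any fixed $k\ge 3$ and $L$.
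\item[M\"obius grids.] We prove the same for bipartite M\"obius grids of width
$k$ and length at least $2520k^3$.
\item[Slanted gluings.] For cylinders rolled up in any direction other than a
coordinate axis, we prove the bound $O(n^{3/2})$ with no restriction on the
width. In particular, the logarithms in \cite{GJLX23} can be removed.
\end{description}

\section{Main results}\label{sec:results}

Each graph in the first two subsections contains a four-cycle. The lower bounds
are therefore classical, and only the upper bounds need proof.

\subsection{Cylindrical grids $P_k\sq C_L$}

\begin{theorem}\label{thm:cyl}
Let $k\ge 2$ and let $L\ge 70k$ be even. Then, for all sufficiently large $n$,
\[
\ex(n,P_k\sq C_L)\le 3k\sqrt{L}\;n^{3/2}.
\]
In particular, $\ex(n,P_k\sq C_L)=\Theta(n^{3/2})$.
\end{theorem}

The main step of the proof turns a constant number of choices into a polynomial
number. Given a random path $X$ in the host graph, we grow a parallel path $Y$
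one square at a time. The first vertex of $Y$ has at least $\sqrt n$ possible
positions, but each later vertex may have only constantly many once its
predecessor is fixed. Paths with different starting points could thus merge,
leaving the far end of $Y$ almost determined by $X$. We show that extensive
merging would already force a copy of the forbidden graph.

The graph $P_k\sq C_L$ is planar, has minimum degree $3$, and has average
degree $4-2/k$. This gives the following.

\begin{corollary}
For every $\eps>0$ there is a planar bipartite graph $H$, with minimum degree
$3$ and average degree larger than $4-\eps$, such that
$\ex(n,H)=O(n^{3/2})$.
\end{corollary}

The constant $4$ is best possible, even without planarity. If $H$ has $v$
vertices and $e\ge 2v$ edges, the deletion method gives
$\ex(n,H)=\Omega(n^{2-(v-2)/(e-1)})$, and this exponent exceeds $3/2$.

\begin{remark}
Our proof needs $L$ to grow linearly with $k$. It does not cover short, wide
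cylinders, and says nothing about the cube $P_2\sq C_4$. We have not optimized
the numerical constants.
\end{remark}

\subsection{M\"obius grids}

The M\"obius grid $M_{k,L}$ is obtained from the grid on
$\{1,\dots,k\}\times\{0,\dots,L\}$ by identifying $(i,L)$ with $(k+1-i,0)$ for
each $i$. It is bipartite exactly when $k+L$ is odd. For $k=2$ it is the cycle
$C_{2L}$ with all its long diagonals, the graph studied in \cite{BMS24}.

\begin{theorem}\label{thm:mob}
Let $k\ge 2$ and $L\ge 2520k^3$, with $k+L$ odd. Then
$\ex(n,M_{k,L})=\Theta(n^{3/2})$.
\end{theorem}

\subsection{Slanted gluings}

To describe the remaining gluings, we rotate the square lattice by $45$
degrees. Let $\Lambda$ be the graph on $\{(s,u)\in\Z^2: s\equiv u \bmod 2\}$ in
which $(s,u)$ is adjacent to the four points $(s\pm1,u\pm1)$. Let $L\ge4$ be
even.
\begin{itemize}
\item For even $t$ with $|t|<L$, let $\Lambda_{L,t}$ be the quotient of
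$\Lambda$ by the translation $(s,u)\mapsto(s+L,u+t)$. This is an infinite
cylinder.
\item For $k\ge1$, let $\Lambda'_{L,k}$ be the quotient of the strip
$\{|u|\le k\}$ by the glide reflection $(s,u)\mapsto(s+L,-u)$. This is a
M\"obius strip.
\end{itemize}

\begin{theorem}\label{thm:slant}
Let $H$ be a graph with $h$ vertices and at least one edge. Suppose that $H$ is
a subgraph of some $\Lambda_{L,t}$, or of some $\Lambda'_{L,k}$ with $L>2k$.
Then $\ex(n,H)\le h\,n^{3/2}$ for all $n$.
\end{theorem}

The quadrangulations of the cylinder considered in \cite{GJLX23} are subgraphs
of $\Lambda_{L,0}$. The excluded value $|t|=L$ corresponds to the grids of
Theorem \ref{thm:cyl}. Every automorphism of infinite order of the square
lattice is either a translation, or a glide reflection with a horizontal,
vertical or diagonal axis. The three theorems together therefore cover every
way of closing up a sufficiently long lattice strip into a bipartite graph.

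\section{Further related work}

F\"uredi \cite{Fur91} and Alon, Krivelevich and Sudakov \cite{AKS03} proved
that $\ex(n,H)=O(n^{2-1/r})$ when one side of the bipartite graph $H$ has
degrees at most $r$. For the graphs studied here this gives $O(n^{7/4})$. Our
Lemma \ref{lemma:closure} is a form of their embedding argument.

Embedding a graph by means of a stationary Markov chain is an idea used by
Grzesik, Janzer and Nagy \cite{GJN22} for blow-ups of trees. Sweeping out a
grid or a cylinder by replacing the vertices of a path or a cycle, one at a
time, is the method of \cite{GJLX23}. Related local moves are used by Wang and
Yang \cite{WY26} for products of two trees. The proof of Theorem
\ref{thm:slant} combines these two ideas.

The Cauchy--Schwarz estimate for degenerate closed walks, in the proof of Lemma
\ref{lemma:joined}, is a weighted version of an argument of Janzer
\cite{Jan23b}. That argument is also central to \cite{Jan23a} and
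\cite{GJLX23}. The principle that most edges of a graph can be bypassed in a
robust way appears, in a different form, in the work of Kupavskii, Polyanskii,
Tomon and Zakharov \cite{KPTZ22}. The new ingredients here are Lemma
\ref{lemma:spread}, which makes Janzer's argument applicable to ladders of any
width, and Lemma \ref{lemma:turn}, which produces the twist. We prove every
lemma that we use.

\section{Notation}\label{sec:notation}

A graph with $n$ vertices and at least $\kappa n^{3/2}$ edges has a nonempty
subgraph of minimum degree at least $\kappa\sqrt n$. Accordingly, $G$ always
denotes a nonempty graph with at most $n$ vertices and minimum degree at least
$d=\kappa\sqrt n$. We write $N(v)$ for the set of neighbors of $v$.

Let $\bP$ be the transition matrix of simple random walk on $G$, and let $\pi$
be the probability measure proportional to the degrees. A \emph{stationary
walk} is a random walk started from $\pi$, and $\pi_j$ is the law of its first
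$j$ vertices. A bar denotes reversal, so that
$\overline{(x_1,\dots,x_j)}=(x_j,\dots,x_1)$. The law $\pi_j$ is invariant
under reversal.

For vertices $u,v$ with a common neighbor (possibly $u=v$), set
\[
K(z\mid u,v)=\frac{\bP(u,z)\bP(z,v)}{\bP^2(u,v)},\qquad
\phi(u,v)=\max_z K(z\mid u,v)\le\frac{1}{d^2\,\bP^2(u,v)}.
\]
The measure $K(\,\cdot\mid u,v)$ is proportional to $1/\deg(z)$ on
$N(u)\cap N(v)$, and is hence symmetric in $u$ and $v$. To \emph{resample} an
interior coordinate of a walk is to replace it by a sample from
$K(\,\cdot\mid u,v)$, where $u,v$ are the two adjacent entries. This is the
conditional law of that coordinate under $\pi_j$, so resampling is reversible
with respect to $\pi_j$.

\section{Slanted gluings: Theorem \ref{thm:slant}}

For even $L\ge4$, let $\mu_L$ be the law on closed walks $(x_s)_{s\in\Z/L\Z}$
given by
\[
\mu_L(x)=\frac{1}{\Tr\bP^L}\prod_{s\in\Z/L\Z}\bP(x_s,x_{s+1}).
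\]
The conditional law of $x_s$ given the other coordinates is
$K(\,\cdot\mid x_{s-1},x_{s+1})$, so resampling any coordinate preserves
$\mu_L$. The next lemma says that a resampled vertex usually has many possible
positions.

\begin{lemma}\label{lemma:flip}
Let $u,x,v$ be three consecutive entries of a stationary walk, or of a closed
walk with law $\mu_L$. Then $\E\,\phi(u,v)\le\kappa^{-2}$.
\end{lemma}
\begin{proof}
All sums below are over pairs with $\bP^2(u,v)>0$. In the first case,
\[
\E\,\phi(u,v)=\sum_{u,v}\pi(u)\bP^2(u,v)\phi(u,v)\le \frac{n}{d^2}.
\]
In the second case, $\Tr\bP^L\ge1$, because $L$ is even and $\bP$ has real
spectrum containing $1$. Hence
\[
\E\,\phi(u,v)\le\sum_{u,v}\bP^{L-2}(v,u)\bP^2(u,v)\phi(u,v)\le \frac{n}{d^2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slant}]
Take $\kappa=h$. Call $(s-1,u-1)$ and $(s+1,u-1)$ the \emph{parents} of
$(s,u)$. We construct a random homomorphism $f:H\to G$ as follows. We first map
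a cycle of length $L$ in the ambient surface to a closed walk with law $\mu_L$.
We then process further vertices one at a time, drawing the image of each from
$K(\,\cdot\mid f(p),f(p'))$, where $p,p'$ are its parents.

We will check that $(f(p),f(p'))$ always has the law of $(x_{s-1},x_{s+1})$
under $\mu_L$. Lemma \ref{lemma:flip} then shows that a newly drawn image
equals any given earlier image with probability at most $\kappa^{-2}$. The same
bound holds for two vertices of the initial cycle, by conditioning on all
coordinates but one. So $f$ fails to be injective on $H$ with probability at
most $\binom h2\kappa^{-2}<1$, which proves the theorem.

\emph{The cylinder.} The level $\lambda(s,u)=u-ts/L$ is well defined on
$\Lambda_{L,t}$. Since $|t|<L$, the level of a vertex exceeds that of each
parent by an amount in $(0,2)$. Choose $\lambda_0$ below the levels of all
vertices of $H$. For each $s\in\Z$, exactly one vertex $(s,u_s)$ has level in
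$[\lambda_0-2,\lambda_0)$. The difference $u_{s+1}-u_s$ is odd and has absolute
value less than $3$, so these vertices form a cycle of length $L$ in the
quotient. We take it as the initial cycle.

Process the vertices of level at least $\lambda_0$ in nondecreasing order of
level, until $H$ is covered. For each residue $s$ modulo $L$, record the image
of the highest vertex treated so far with that residue. When $(s,u)$ is
processed, the recorded entries at $s\pm1$ are the images of its parents. The
step therefore resamples coordinate $s$ of the recorded closed walk, whose law
remains $\mu_L$.

\emph{The M\"obius strip.} Set $c(s)=0$ for even $s$, and
$c(s)=(-1)^{\lfloor s/L\rfloor}$ for odd $s$. The path $(s,c(s))$ is invariant
under the glide reflection, and projects to our initial cycle. Every other
vertex has a unique representative $(s,u)$ with $s\in\Z/2L\Z$ and
$c(s)<u\le k$. Every edge outside the cycle joins such a representative to one
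of its parents. Process these representatives in nondecreasing order of $u$.

The image of $(s,u)$ depends only on the initial walk and on the choices made
in the triangle
\[
\big\{(s',u'):\ c(s')<u'\le u-|s-s'|\big\}.
\]
The vertices of this triangle, and their parents, have first coordinate in
$[s-k,s+k]$. These $2k+1$ values are distinct modulo $L$. Processing the
triangle by itself is thus a sequence of resamplings of the initial closed
walk, so the parents of $(s,u)$ have the required joint law.
\end{proof}

\section{Straight gluings: Theorems \ref{thm:cyl} and \ref{thm:mob}}

Throughout this section, $H$ is either $P_k\sq C_L$ or $M_{k,L}$, with
parameters as in the corresponding theorem. It is bipartite, has $h=kL$
vertices, and has maximum degree at most $4$. We assume that $G$ contains no
copy of $H$, and derive a contradiction for a suitable constant $\kappa$ and
all large $n$. Terms $o(1)$ refer to $n\to\infty$ with all other parameters
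fixed, and are uniform in $G$.

We first define a Markov chain on the possible columns of the grid. We then
state three lemmas about it and deduce the theorems. The lemmas are proved in
the last three subsections.

\subsection{Random ladders: Definitions}

A \emph{column} is a walk in $G$ with $k$ entries. There are at most $n^k$
columns. When we speak of intersections, we identify a column with its set of
entries.

Let $Z^1$ have law $\pi_{k+1}$, with coordinates indexed by $0,\dots,k$. For
$j=1,\dots,k-1$, obtain $Z^{j+1}$ from $Z^j$ by resampling coordinate $j$. Let
$X=(x_1,\dots,x_k)$ be $Z^1$ without its first entry, and let
$Y=(y_1,\dots,y_k)$ be $Z^k$ without its last entry. Thus
\[
Z^j=(y_1,\dots,y_j,x_j,\dots,x_k),
\]
and $x_j$ is adjacent to $y_j$ for every $j$. We write $\nu$ for the law of
$(X,Y)$, and $\nu^\sT$ for the law of $(Y,X)$. Equivalently, $\nu$ is generated
by drawing, in order,
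\begin{equation}\label{eq:sequential}
x_1\sim\pi,\quad y_1\sim\bP(x_1,\cdot),\qquad
x_{j+1}\sim\bP(x_j,\cdot),\quad y_{j+1}\sim K(\,\cdot\mid y_j,x_{j+1})
\quad(1\le j<k).
\end{equation}

Every $Z^j$ has law $\pi_{k+1}$, so both marginals of $\nu$ equal $\pi_k$.
Since resampling is reversible, the sequence
$(\overline{Z^k},\dots,\overline{Z^1})$ has the same law as $(Z^1,\dots,Z^k)$.
Consequently,
\begin{equation}\label{eq:symmetry}
(X,Y)\sim\nu\quad\Longrightarrow\quad(\overline Y,\overline X)\sim\nu.
\end{equation}
Define
\[
\nu_1=\tfrac12(\nu+\nu^\sT),\qquad \bQ(X,Y)=\frac{\nu_1(X,Y)}{\pi_k(X)}.
\]
Then $\bQ$ is a Markov kernel on columns, reversible with respect to $\pi_k$.
By (\ref{eq:symmetry}), $\bQ(\overline X,\overline Y)=\bQ(X,Y)$. Let $\nu_r$
denote the law of a stationary $r$-step trajectory $(X_0,\dots,X_r)$ of $\bQ$.

Set $\theta=n^{-1/34}$ and
\[
U(X)=\Big\{v\in V(G):\ \sum_{Y\ni v}\bQ(X,Y)>\theta\Big\},
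\]
so that $|U(X)|\le k/\theta$. A pair $(X,Y)$ with $\bQ(X,Y)>0$ is \emph{clean}
if its $2k$ entries are distinct, $Y\cap U(X)=\emptyset$, and
$X\cap U(Y)=\emptyset$. This notion is symmetric. For every column $X$ and
vertex $v$,
\begin{equation}\label{eq:clean}
\sum_{Y\ni v:\ (X,Y)\text{ clean}}\bQ(X,Y)\le\theta,
\end{equation}
since the sum is empty if $v\in U(X)$.

\begin{definition}
A {\bf strip} of length $r$ is a sequence of columns $(X_0,\dots,X_r)$ whose
$k(r+1)$ entries are distinct, and in which corresponding entries of
consecutive columns are adjacent. It is a {\bf link} if each pair
$(X_i,X_{i+1})$ is clean.

Columns $X,X'$ are {\bf $\boldsymbol r$-joined} if, for every set $F$ of at
most $h$ vertices, there is a strip $(X,X_1,\dots,X_{r-1},X')$ in which
$X_1,\dots,X_{r-1}$ are disjoint from $F$.
\end{definition}

\subsection{Key lemmas}

The first lemma is the only one that uses the absence of $H$.

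\begin{lemma}\label{lemma:spread}
For fixed $r\ge1$, a sample from $\nu_r$ is a link with probability at least
$1-4rkh\kappa^{-2}-o(1)$.
\end{lemma}

\begin{lemma}\label{lemma:joined}
Fix integers $r\ge1$ and $\ell\ge35k$. The set of links of length $r$ whose end
columns are not $r(2\ell-1)$-joined has $\nu_r$-measure $o(1)$.
\end{lemma}

\begin{lemma}\label{lemma:turn}
Let $m=3(k-1)(4k-5)$. There is a random sequence of columns $(W_0,\dots,W_m)$
such that $W_m=\overline{W_0}$ and each pair $(W_i,W_{i+1})$ has law $\nu$ or
$\nu^\sT$.
\end{lemma}

The sequence in Lemma \ref{lemma:turn} has many repeated vertices, so it is
only a homomorphic image of a M\"obius grid. We will use it as a guide, and
bypass each of its columns by means of Lemma \ref{lemma:joined}.

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
Take $\kappa=3k\sqrt L$, so that $4kh\kappa^{-2}=4/9$. Apply Lemmas
\ref{lemma:spread} and \ref{lemma:joined} with $r=1$ and $\ell=L/2$. For large
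$n$, they give a link $(X,Y)$ whose columns are $(L-1)$-joined. A strip of
length $L-1$ from $X$ to $Y$, together with the $k$ edges of the link between
$X$ and $Y$, is a copy of $H$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mob}]
Take $\kappa^2=64mkh$, and let $W_0,\dots,W_m$ be as in Lemma
\ref{lemma:turn}. Note that $m\ge9$. Conditional on this sequence, run
independent $\bQ$-walks from $W_0,\dots,W_{m-1}$, making two steps from $W_1$
and one step from each other column. Let $S_i$ be the endpoint of the walk from
$W_i$, and put $S_m=\overline{S_0}$. Since $\bQ$ commutes with reversal, $S_m$
has conditional law $\bQ(W_m,\cdot)$. It is also conditionally independent of
$S_{m-1}$.

For $0\le i<m$, let $e_i$ be the sequence of columns that follows these walks
from $S_i$ back to $W_i$, steps to $W_{i+1}$, and continues to $S_{i+1}$. Its
length $r_i$ is $4$ for $i\in\{0,1\}$, and $3$ otherwise. As
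$\nu,\nu^\sT\le2\nu_1$ and $\bQ$ is reversible, the law of $e_i$ is at most
$2\nu_{r_i}$.

We can choose integers $\ell_i\ge35k$ such that
\begin{equation}\label{eq:lengths}
\sum_{i=0}^{m-1}r_i(2\ell_i-1)=L.
\end{equation}
Indeed, taking every $\ell_i=35k$ gives the sum $L_0=(3m+2)(70k-1)$. This has
the parity of $k-1$, and hence that of $L$. Moreover $3m+2=36k^2-81k+47$, so
$L_0+12\le2520k^3\le L$. Increasing one $\ell_i$ by $1$ adds $6$ or $8$ to the
sum, and every even number that is at least $12$ is a nonnegative integer
combination of $6$ and $8$.

By Lemmas \ref{lemma:spread} and \ref{lemma:joined}, with probability at least
\[
1-32mkh\kappa^{-2}-o(1)=\tfrac12-o(1),
\]
every $e_i$ is a link whose ends $S_i,S_{i+1}$ are $r_i(2\ell_i-1)$-joined.
Next, take distinct $i,j<m$, and condition on everything except the last step
of the walk from $W_i$. By (\ref{eq:clean}), the probability that this step is
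clean and that $S_i$ meets $S_j$ is at most $k\theta$. So, for large $n$, there
is an outcome in which all the pairs $S_i,S_{i+1}$ are joined as above and
$S_0,\dots,S_{m-1}$ are pairwise disjoint.

Fix such an outcome. For $i=0,\dots,m-1$ in turn, choose a strip of length
$r_i(2\ell_i-1)$ from $S_i$ to $S_{i+1}$, whose interior columns avoid all the
$S_j$ and all previously chosen strips. By (\ref{eq:lengths}), at most $h$
vertices have to be avoided at each stage, so this is possible. Since
$S_m=\overline{S_0}$, the union of the strips is a copy of $M_{k,L}$, a
contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:spread}}

For $S\subseteq V(G)$, let
\[
\Gamma(S)=\{v\in V(G):\ |N(v)\cap S|\ge h\}.
\]
The following standard fact is proved in Appendix \ref{app:closure}.

\begin{lemma}\label{lemma:closure}
For every $S\subseteq V(G)$, we have $|\Gamma(S)|\le h|S|^4$.
\end{lemma}

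We use it to show that no small set determined by $X$ is likely to meet $Y$.
The allowed size of the set has an exponent that does not depend on $k$.

\begin{lemma}\label{lemma:avoid}
Assign to each column $X$ a set $B(X)$ of at most $k/\theta$ vertices. If
$(X,Y)$ has law $\nu$ or $\nu^\sT$, then, uniformly over the assignment,
\[
\P\big(Y\cap B(X)\ne\emptyset\big)\le kh\kappa^{-2}+o(1).
\]
\end{lemma}
\begin{proof}
By (\ref{eq:symmetry}), it suffices to treat $\nu$. Put
$q=\lfloor n^{1/33}\rfloor$. Given $X$, draw $q$ conditionally independent
copies $Y^1,\dots,Y^q$ of $Y$, and let $S_j=\{y_j^1,\dots,y_j^q\}$. Generate
all these variables in the order (\ref{eq:sequential}). Thus, conditional on
all entries with index at most $j$, the vertex $x_{j+1}$ is uniform on
$N(x_j)$.

Fix $a\le q$ and $j<k$. Two applications of Lemma \ref{lemma:closure} give
$|\Gamma(\Gamma(S_j))|\le h^5q^{16}$. Therefore
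\[
\P\big(x_{j+1}\in\Gamma(\Gamma(S_j))\big)\le \frac{h^5q^{16}}{d}=o(1).
\]
Outside this event, $x_{j+1}$ has fewer than $h$ neighbors in $\Gamma(S_j)$.
The vertex $y^a_{j+1}$ is a neighbor of $x_{j+1}$, and it takes each value with
conditional probability at most $\phi(y_j^a,x_{j+1})$. As $(y^a_j,x_j,x_{j+1})$
is a stationary walk, Lemma \ref{lemma:flip} gives
\begin{equation}\label{eq:notrich}
\P\big(y^a_{j+1}\in\Gamma(S_j)\big)\le h\kappa^{-2}+o(1).
\end{equation}

Call the index $a$ \emph{good} if $y_1^a\ne y_1^b$ for all $b\ne a$, and
$y_{j+1}^a\notin\Gamma(S_j)$ for all $j<k$. The first condition fails with
probability at most $q/d=o(1)$. By (\ref{eq:notrich}), each index is good with
probability at least $1-kh\kappa^{-2}-o(1)$.

We claim that, for every $j$ and every vertex $v$, at most $h^{j-1}$ good
indices satisfy $y_j^a=v$. This is clear for $j=1$. If $y^a_{j+1}=v$ for some
good $a$, then $v$ has fewer than $h$ neighbors in $S_j$. Every index $b$ with
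$y^b_{j+1}=v$ has $y^b_j$ among these neighbors, so the claim follows by
induction.

Hence at most $kh^{k-1}|B(X)|\le k^2h^{k-1}/\theta$ good indices $a$ are such
that $Y^a$ meets $B(X)$. By exchangeability of the indices,
\[
\P\big(1\text{ is good},\ Y^1\cap B(X)\ne\emptyset\big)
\le\frac{k^2h^{k-1}}{\theta q}=o(1).
\]
Adding the probability that the index $1$ is not good completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:spread}]
Generate $(X,Y)\sim\nu$ by first drawing all of $X$, and then $y_1,\dots,y_k$.
Each of $x_2,\dots,x_k,y_1$ equals a given earlier entry with probability at
most $1/d$. By Lemma \ref{lemma:flip}, each of $y_2,\dots,y_k$ does so with
probability at most $\kappa^{-2}$. So a repetition occurs with probability at
most $2k^2\kappa^{-2}+o(1)$, and the same holds under $\nu^\sT$. Applying Lemma
\ref{lemma:avoid} with $B=U$, we find that a sample from $\nu_1$ fails to be
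clean with probability at most
\[
(2k^2+2kh)\kappa^{-2}+o(1)\le4kh\kappa^{-2}+o(1).
\]
Now take a sample from $\nu_r$, and apply this bound to each of its $r$ steps.
By (\ref{eq:clean}) and the Markov property, the probability that some clean
step produces a column meeting an earlier column is at most $r^2k\theta=o(1)$.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:joined}}

Let $\cB$ be the set of links in the statement, and let $\rho=\nu_r(\cB)$. We
may assume $\rho>0$. Write $e^-$ and $e^+$ for the first and last columns of a
link $e$. Both $\cB$ and $\nu_r$ are invariant under listing the columns of a
link in the opposite order.

For $e\in\cB$, choose a set of at most $h$ vertices witnessing that $e^-,e^+$
are not $r(2\ell-1)$-joined. Make the same choice for the opposite link. Let
$F(e)$ be the union of this set with all the columns of $e$. Then
$|F(e)|\le M:=h+k(r+1)$. Define
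\[
a(e)=\frac{\nu_r(e)}{\sqrt{\pi_k(e^-)\pi_k(e^+)}},\qquad
\bA(X,X')=\sum_{e\in\cB:\ e^-=X,\ e^+=X'}a(e),\qquad T_j=\Tr\bA^{2j}.
\]
The matrix $\bA$ is symmetric, and its quadratic form at the unit vector
$\sqrt{\pi_k}$ equals $\rho$. It has at most $n^k$ eigenvalues. Hence, using
H\"older's inequality for the second bound,
\begin{equation}\label{eq:traces}
T_\ell\ge\rho^{2\ell},\qquad T_{\ell-1}\le n^{k/\ell}\,T_\ell^{1-1/\ell}.
\end{equation}

A \emph{chain} is a sequence $(e_i)_{i\in\Z/2\ell\Z}$ of links in $\cB$, where
$e_i$ goes from a column $X_i$ to a column $X_{i+1}$. Its weight is
$\prod_ia(e_i)$, so the total weight of all chains is $T_\ell$. The $4\ell$
rotations and reflections act on chains and preserve weights. Let $\cE$ be the
set of chains in which some column of $e_0$, other than its last column $X_1$,
meets $F(e_1)\cup\dots\cup F(e_\ell)$. Denote the total weight of $\cE$ by
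$w(\cE)$.

\emph{Every chain has a rotation or reflection in $\cE$.} Suppose that some
chain has none. Consider its $2\ell r$ column positions around the cycle. A
link that does not contain a given position is among the $\ell$ links tested
from that position in one of the two directions. So the column at that position
avoids $F(e_i)$ for every link $e_i$ not containing the position. Since
$F(e_i)$ contains the columns of $e_i$, and each link is itself a strip, all
$2\ell r$ columns are pairwise disjoint. The concatenation of
$e_1,\dots,e_{2\ell-1}$ is then a strip of length $r(2\ell-1)$ between the ends
of $e_0$. Its interior columns avoid $F(e_0)$, contrary to the choice of
$F(e_0)$. We conclude that
\begin{equation}\label{eq:allbad}
T_\ell\le4\ell\,w(\cE).
\end{equation}

\emph{The set $\cE$ has small weight.} For consecutive links $e_0,\dots,e_\ell$
in $\cB$, abbreviate
\[
\alpha=\bA^{\ell-1}(X_{\ell+1},X_0),\qquad
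\beta=\bA^{\ell}(X_1,X_{\ell+1})>0,\qquad
\omega=\prod_{i=1}^{\ell}a(e_i).
\]
Membership in $\cE$ depends only on these links. Summing over the remaining
links gives
\[
w(\cE)=\sum_{e_0,\dots,e_\ell}a(e_0)\,\omega\,\alpha\,{\bf 1}_\cE.
\]
By the Cauchy--Schwarz inequality, $w(\cE)^2\le\Sigma_1\Sigma_2$, where
\[
\Sigma_1=\sum_{e_0,\dots,e_\ell}\frac{\nu_r(e_0)}{\pi_k(X_1)}\,
\omega\,\beta\,{\bf 1}_\cE,\qquad
\Sigma_2=\sum_{e_0,\dots,e_\ell}\frac{\nu_r(e_0)}{\pi_k(X_0)}\,
\omega\,\frac{\alpha^2}{\beta}.
\]

In $\Sigma_1$, first fix $e_1,\dots,e_\ell$. The ratio $\nu_r(e_0)/\pi_k(X_1)$
is the probability that a $\bQ$-walk from $X_1$ follows $e_0$ backwards. On
$\cE$, one of its $r$ steps is clean and hits a given set of at most $\ell M$
vertices. By (\ref{eq:clean}), the sum over $e_0$ is at most $r\ell M\theta$.
Therefore
\[
\Sigma_1\le r\ell M\theta\sum_{X_1,X_{\ell+1}}\bA^\ell(X_1,X_{\ell+1})^2
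=r\ell M\theta\,T_\ell.
\]
In $\Sigma_2$, first fix $e_0$ and $X_{\ell+1}$. The sum of $\omega/\beta$ over
$e_1,\dots,e_\ell$ is at most $1$. The sum of $\nu_r(e_0)/\pi_k(X_0)$ over
links starting at $X_0$ is also at most $1$. Therefore
\[
\Sigma_2\le\sum_{X_0,X_{\ell+1}}\bA^{\ell-1}(X_{\ell+1},X_0)^2=T_{\ell-1}.
\]

Combining these bounds with (\ref{eq:allbad}) gives
$T_\ell\le16r\ell^3M\theta\,T_{\ell-1}$. By (\ref{eq:traces}),
\[
\rho^2\le T_\ell^{1/\ell}\le16r\ell^3M\,n^{k/\ell-1/34}.
\]
The right side tends to zero because $k/\ell\le1/35$. \qed

\subsection{Proof of Lemma \ref{lemma:turn}}

Call a random sequence of columns \emph{admissible} if each consecutive pair
has law $\nu$ or $\nu^\sT$. No condition is imposed on the joint law of
different pairs. Admissible sequences can therefore be concatenated, and can be
read backwards. We first show how to slide a column along a walk, and then use
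sliding to turn it around.

\emph{Sliding by one position.} For a walk $Z$ with coordinates $0,\dots,k$,
and for $1\le j\le k$, define two random columns.
\begin{itemize}
\item To obtain $\past_j(Z)$, resample coordinates $j-1,j-2,\dots,1$ in this
order, and delete coordinate $0$.
\item To obtain $\fut_j(Z)$, resample coordinates $j,j+1,\dots,k-1$ in this
order, and delete coordinate $k$.
\end{itemize}
Each such column below is sampled once, with its own independent randomness.
Note that $\past_1(Z)$ is $Z$ without its first entry, and $\fut_k(Z)$ is $Z$
without its last entry.

Recall the Markov chain $Z^1,\dots,Z^k$ that defines $(X,Y)\sim\nu$. By
reversibility, $\past_j(Z)$ has the conditional law of $X$ given $Z^j=Z$. By
definition, $\fut_j(Z)$ has the conditional law of $Y$ given $Z^j=Z$. Let
$Z\sim\pi_{k+1}$ and, when $j<k$, let $Z'$ be obtained from $Z$ by resampling
coordinate $j$. The Markov property gives
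\begin{equation}\label{eq:pastfuture}
\big(\past_j(Z),\fut_j(Z)\big)\sim\nu,\qquad
\big(\past_j(Z),\fut_{j+1}(Z')\big)\sim\nu.
\end{equation}

For each $j<k$, let $Z'$ and $Z''$ be two independent resamplings of coordinate
$j$ of $Z$. The triple $(Z,Z',Z'')$ is exchangeable. By (\ref{eq:pastfuture}),
the four consecutive pairs in
\[
\past_j(Z),\quad \fut_{j+1}(Z'),\quad \past_j(Z''),\quad
\fut_{j+1}(Z),\quad \past_{j+1}(Z)
\]
have laws $\nu,\nu^\sT,\nu,\nu^\sT$. Concatenate these sequences for
$j=1,\dots,k-1$, and omit the final term $\past_k(Z)$. The result is an
admissible sequence with $4k-5$ steps, from $Z$ without its first entry to $Z$
without its last entry.

\emph{Turning around.} Draw $o\sim\pi$, and let $R_1,R_2,R_3$ be conditionally
independent random walks from $o$, each with $k$ entries. For $i\ne j$, joining
$\overline{R_i}$ and $R_j$ at $o$ gives a stationary walk with $2k-1$ entries.
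Apply the sliding construction to each of its $k-1$ windows of $k+1$
consecutive entries. This gives an admissible sequence with $(k-1)(4k-5)$ steps
between $\overline{R_i}$ and $R_j$. Concatenating three such sequences, in the
pattern
\[
\overline{R_1}\ \longrightarrow\ R_2\ \longrightarrow\ \overline{R_3}\
\longrightarrow\ R_1,
\]
gives an admissible sequence with $m$ steps whose last column is the reversal
of its first. \qed

\appendix
\section{Proof of Lemma \ref{lemma:closure}}\label{app:closure}

Call a four-element subset of $S$ \emph{poor} if it has fewer than $h$ common
neighbors in $G$. At most $h|S|^4$ vertices are common neighbors of some poor
set. So it suffices to show that every $v\in\Gamma(S)$ is such a vertex.

Suppose that $v\in\Gamma(S)$ is not. Then $D=N(v)\cap S$ has at least $h\ge4$
elements and contains no poor set. Hence every set of at most four vertices of
$D$ has at least $h$ common neighbors. Map one side of $H$ injectively into
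$D$, and then map the vertices of the other side one at a time. Each of them
has at most four neighbors, so there are at least $h$ candidates for its image,
of which fewer than $h$ have been used. This produces a copy of $H$ in $G$, a
contradiction. \qed

\begin{thebibliography}{KPTZ22}

\bibitem[AKS03]{AKS03}
N.~Alon, M.~Krivelevich, and B.~Sudakov.
Tur\'an numbers of bipartite graphs and related Ramsey-type questions.
\emph{Combin. Probab. Comput.}, 12, 2003.

\bibitem[BJST23]{BJST23}
D.~Brada\v{c}, O.~Janzer, B.~Sudakov, and I.~Tomon.
The Tur\'an number of the grid.
\emph{Bull. Lond. Math. Soc.}, 55, 2023.

\bibitem[BMS24]{BMS24}
D.~Brada\v{c}, A.~Methuku, and B.~Sudakov.
The extremal number of cycles with all diagonals.
\emph{Int. Math. Res. Not.}, 2024.

\bibitem[Bro66]{Bro66}
W.~G. Brown.
On graphs that do not contain a Thomsen graph.
\emph{Canad. Math. Bull.}, 9, 1966.

\bibitem[Erd81]{Erd81}
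P.~Erd\H{o}s.
On the combinatorial problems which I would most like to see solved.
\emph{Combinatorica}, 1, 1981.

\bibitem[ERS66]{ERS66}
P.~Erd\H{o}s, A.~R\'enyi, and V.~T. S\'os.
On a problem of graph theory.
\emph{Studia Sci. Math. Hungar.}, 1, 1966.

\bibitem[F\"ur91]{Fur91}
Z.~F\"uredi.
On a Tur\'an type problem of Erd\H{o}s.
\emph{Combinatorica}, 11, 1991.

\bibitem[GJLX23]{GJLX23}
J.~Gao, O.~Janzer, H.~Liu, and Z.~Xu.
Extremal number of graphs from geometry.
arXiv:2303.13380, 2023.

\bibitem[GJN22]{GJN22}
A.~Grzesik, O.~Janzer, and Z.~L. Nagy.
The Tur\'an number of blow-ups of trees.
\emph{J. Combin. Theory Ser. B}, 156, 2022.

\bibitem[Jan23a]{Jan23a}
O.~Janzer.
Disproof of a conjecture of Erd\H{o}s and Simonovits on the Tur\'an number of
graphs with minimum degree 3.
\emph{Int. Math. Res. Not.}, 2023.

\bibitem[Jan23b]{Jan23b}
O.~Janzer.
Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of
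cycles.
\emph{Israel J. Math.}, 253, 2023.

\bibitem[KPTZ22]{KPTZ22}
A.~Kupavskii, A.~Polyanskii, I.~Tomon, and D.~Zakharov.
The extremal number of surfaces.
\emph{Int. Math. Res. Not.}, 2022.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
\emph{Colloq. Math.}, 3, 1954.

\bibitem[WY26]{WY26}
L.~Wang and C.~Yang.
The Tur\'an number of the Cartesian product of trees via star-flip.
Preprint, 2026.

\end{thebibliography}

\end{document}
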